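\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cC{\mathcal C}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\PG{{\rm PG}}
\def\GF{{\rm GF}}
\def\Tr{{\rm Tr}}
\def\N{{\rm N}}

\begin{document}

\title{Line spreads of quadrics and Hermitian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em line spread} of a finite polar space $\cP$ is a set of lines of $\cP$ that partitions its points. It can exist only if the number of points on a line divides the number of points of $\cP$, and in rank two this condition is not sufficient.

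We prove that it is sufficient for every non--degenerate quadric and every non--degenerate Hermitian variety of rank at least three, with the possible exception of $\cH(8,q^2)$. In particular, for every prime power $q$ we construct line spreads of $\cQ(2n,q)$, $n \ge 3$, of $\cH(4j-1,q^2)$, $j \ge 2$, and of $\cH(4j,q^2)$, $j \ge 3$. In the Hermitian case the main step can be viewed as displacing the extended lines of a symplectic Baer subgeometry so that they no longer meet.
\end{abstract}

\section{Introduction}

This paper is concerned with partitioning a finite orthogonal or Hermitian polar space into lines. The spaces in question are the non--degenerate quadrics $\cQ^+(2n-1,q)$, $\cQ(2n,q)$, $\cQ^-(2n+1,q)$ and the non--degenerate Hermitian varieties $\cH(2n-1,q^2)$, $\cH(2n,q^2)$. Their maximal subspaces, the {\em generators}, have vector dimension $n$, and $n$ is called the {\em rank}.

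Throughout, $\dim$ is the vector dimension, and a vector subspace is identified with its set of projective points. Thus lines and solids have dimension $2$ and $4$. We put $\theta_{n,q} := q^n + \ldots + q + 1$.

Following \cite{CP}, a set of lines of a polar space $\cP$ is an {\em $m$--cover} if exactly $m$ of them pass through each point of $\cP$. A $1$--cover is a {\em line spread}. If $\cP$ has a line spread, then the number of points on a line divides the number of points of $\cP$. We call this the {\em divisibility condition}. For projective spaces it is sufficient, but for polar spaces it is not: $\cQ(4,q)$, $q$ odd, and $\cH(3,q^2)$ satisfy it and have no line spread. Whether $\cH(4,q^2)$, $q>2$, has one is a long--standing problem, see \cite{PT, Thas}.

In higher rank, field reduction gives line spreads of the symplectic, hyperbolic and elliptic spaces of even rank, see \cite{Dye1, Dye2}. In rank three there are Hering's line spreads of $\cW(5,3)$ \cite{Hering} and a line spread of $\cQ(6,3)$ made of lines of the split Cayley hexagon \cite{DV}. De Winter and Metsch \cite{DM} used line spreads of rank three spaces to construct perfect $2$--colourings, and pointed out how few examples were known in $\cW(5,q)$. The work closest to ours is the recent paper of Bartoli, Cossidente, Marino and Pavese \cite{BCMP}. They construct line spreads of $\cW(2n-1,q)$, and hence of $\cQ(2n,q)$, for all $n \ge 2$ and all even $q$. To our knowledge, no construction for general odd $q$ was known for any parabolic quadric, and no line spread was known in any non--degenerate Hermitian variety. Refining a spread of generators is not an option for $\cQ(4j,q)$, $q$ odd, or for $\cH(2n-1,q^2)$, $n\ge 2$, since these spaces have no such spread \cite{HT}.

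Our Hermitian construction bears a resemblance to the method of Cossidente and Pavese \cite{CP}, who obtain tight sets by extending line covers from $\GF(q)$ to $\GF(q^2)$. They use the fact that the extended lines of a symplectic Baer subgeometry fill up a Hermitian variety, and that a point $P$ of the variety outside the subgeometry lies on just one of them, namely the line $\ell_P$ joining $P$ to its conjugate. So these lines fail to be a spread only on the subgeometry. We show that, in a suitable Hermitian cone, they can be grouped into classes described by two Pl\"ucker coordinates of $\ell_P$, and that the classes can then be moved apart.

In Section \ref{partitions} we make the divisibility condition explicit and cut a polar space into layers. In Section \ref{hermitian} we partition the layers of a Hermitian variety, and obtain line spreads of $\cH(4j-1,q^2)$, $j \ge 2$, and $\cH(4j,q^2)$, $j \ge 3$. In Section \ref{quadrics} we construct a line spread of $\cQ(6,q)$, and then of $\cQ(2n,q)$ for all $n \ge 3$. The outcome is Theorem \ref{main}: {\em a non--degenerate quadric or Hermitian variety of rank at least three, other than $\cH(8,q^2)$, has a line spread if and only if it satisfies the divisibility condition}. All the constructions are explicit and valid for every prime power $q$. We have not been able to decide the case of $\cH(8,q^2)$, see Remark \ref{eight}.

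\section{Partitions into lines}\label{partitions}

We first determine when the divisibility condition holds.

\begin{lemma}\label{div}
Every parabolic quadric satisfies the divisibility condition. A hyperbolic quadric, an elliptic quadric or a Hermitian variety satisfies it if and only if its rank is even.
\end{lemma}
\begin{proof}
The quadric $\cQ(2n,q)$ has $\theta_{2n-1,q}$ points, a multiple of $q+1$. The quadric $\cQ^{\pm}(2n \mp 1,q)$ has $\theta_{n-1,q}(q^{n \mp 1}+1)$ points. Modulo $q+1$ this is $0$ if $n$ is even and $2$ if $n$ is odd. The varieties $\cH(2n-1,q^2)$ and $\cH(2n,q^2)$ have $\theta_{n-1,q^2}(q^{2n-1}+1)$ and $\theta_{n-1,q^2}(q^{2n+1}+1)$ points. Modulo $q^2+1$ both numbers are $0$ if $n$ is even, and they are $1+q$ and $1-q$, respectively, if $n$ is odd.
\end{proof}

The next lemma is standard, see for instance \cite{Beu}.

\begin{lemma}\label{pencil}
Let $W$ be a finite vector space over a finite field $K$, with $\dim W \ne 1$. Then
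\begin{itemize}
\item[$i)$] there is a linear map $T : W \to W$ such that $x_1 I + x_2 T$ is bijective for every non--zero $(x_1,x_2) \in K^2$,
\item[$ii)$] if $W$ has codimension two in $V$, the points of $V$ not in $W$ can be partitioned into lines.
\end{itemize}
\end{lemma}
\begin{proof}
{\em i)} The case $W=0$ is trivial. Otherwise identify $W$ with a proper extension field of $K$, and let $T$ be multiplication by an element not in $K$.

{\em ii)} Write $V = K^2 \oplus W$. By {\em i)}, each point not in $W$ lies on exactly one of the lines $\{(x_1,x_2,\, x_1 u + x_2 Tu) : x_1,x_2 \in K\}$, $u \in W$.
\end{proof}

\begin{lemma}\label{cone}
Let $V = R \oplus U$, with $\dim R$ even, and let $\cX$ be a set of points of $U$ that can be partitioned into lines. Then the cone with vertex $R$ and base $\cX$ can be partitioned into lines.
\end{lemma}
\begin{proof}
The cone is the disjoint union of $R$ and of the sets $\langle R, m \rangle \setminus R$, where $m$ runs over the lines partitioning $\cX$. The space $R$ has a line spread because its dimension is even, and Lemma \ref{pencil}, $ii)$, applies to the other sets.
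\end{proof}

Now let $\cP$ be a non--degenerate quadric or Hermitian variety of rank $n$, in a vector space of dimension $r+1$, and let $\perp$ denote orthogonality with respect to the associated bilinear or sesquilinear form. Fix a generator $E$, an even integer $k \le n$, and a chain
$$
0 = E_0 \subset E_2 \subset \dots \subset E_k \subseteq E, \qquad \dim E_i = i .
$$
Put $U_i = E_i^\perp$, and let $\ell_i$ be a line with $E_{i+2} = E_i \oplus \ell_i$. Then
\begin{equation}\label{chain}
\dim U_i = r+1-i, \qquad E \subseteq U_i, \qquad U_i \cap \ell_i^\perp = U_{i+2}.
\end{equation}
This also holds for a parabolic quadric with $q$ even, since its nucleus is not in $E$.

\begin{defin}
The sets $\cP \cap (U_i \setminus U_{i+2})$, $i = 0, 2, \dots, k-2$, are the {\em layers} of $\cP$ with respect to the chain.
\end{defin}

Clearly $\cP$ is the disjoint union of its layers and of $\cP \cap U_k$. If $k=n$, then $\cP \cap U_k = E$, by the maximality of $E$.

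\section{Line spreads of $\cH(r,q^2)$}\label{hermitian}

In this section $K = \GF(q^2)$, $\bar x = x^q$ and $\N(x) = x \bar x$. After multiplying a Hermitian form by a suitable constant, we may describe a Hermitian variety by a sesquilinear form $h$ with $h(v',v) = -\overline{h(v,v')}$.

\subsection{A Hermitian cone of $\PG(5,q^2)$}

Let $(x_1,x_2,e_1,e_2,f_1,f_2)$ be coordinates in $\PG(5,q^2)$, and let $\cC$ be the set of points satisfying
\begin{equation}\label{eqC}
e_1 \bar x_1 + e_2 \bar x_2 \in \GF(q).
\end{equation}
Then $\cC$ is a cone having a line as vertex and $\cH(3,q^2)$ as base, and it contains the solid $\Pi: x_1 = x_2 = 0$. The semilinear involution
$$
\tau : (x_1,x_2,e_1,e_2,f_1,f_2) \longmapsto (\bar x_2, \bar x_1, \bar e_2, \bar e_1, \bar f_2, \bar f_1)
$$
fixes a Baer subgeometry $\Sigma \subset \cC$ pointwise, and the form of $\cC$ induces on $\Sigma$ a degenerate alternating form.

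Let $S = \GF(q) \times K$, regarded as a $3$--dimensional vector space over $\GF(q)$. For a vector $v$ representing a point $P$ of $\cC$, put
$$
\nu(v) = (\bar x_1 e_1 - x_2 \bar e_2, \ \bar x_1 f_1 - x_2 \bar f_2).
$$
If $P \notin \Sigma$, the two entries of $\nu(v)$ are Pl\"ucker coordinates of the extended line $\ell_P = \langle v, \tau(v) \rangle$. The first entry equals $(e_1 \bar x_1 + e_2 \bar x_2) - (e_2 \bar x_2 + \bar e_2 x_2)$. Hence $\nu(v) \in S$, by \eqref{eqC}.

\begin{defin}
For $s = (\alpha, b)$ and $s' = (\delta, d)$ in $S$, the {\em class} $\cL(s,s')$ consists of the $q^4$ lines with equations
\begin{equation}\label{lines}
\begin{aligned}
e_1 &= \alpha x_1 + \gamma x_2, &\qquad f_1 &= b x_1 + \mu x_2, \\
e_2 &= \bar\gamma x_1 + \delta x_2, &\qquad f_2 &= \bar\mu x_1 + \bar d x_2,
\end{aligned}
\end{equation}
where $\gamma, \mu \in K$.
\end{defin}

These lines are disjoint from $\Pi$. They lie on $\cC$, since \eqref{lines} gives
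$$
e_1 \bar x_1 + e_2 \bar x_2 = \alpha \N(x_1) + \delta \N(x_2) + \gamma \bar x_1 x_2 + \bar\gamma x_1 \bar x_2 \in \GF(q).
$$

\begin{lemma}\label{class}
Let $v$ represent a point $P$ of $\cC \setminus \Pi$, and let $s, s' \in S$. If
\begin{equation}\label{nu}
\nu(v) = \N(x_1)\, s - \N(x_2)\, s',
\end{equation}
then $P$ lies on exactly one line of $\cL(s,s')$. Otherwise it lies on none.
\end{lemma}
\begin{proof}
If $v$ satisfies \eqref{lines}, then
$$
\begin{aligned}
\bar x_1 e_1 &= \alpha \N(x_1) + \gamma \bar x_1 x_2, &\qquad x_2 \bar e_2 &= \delta \N(x_2) + \gamma \bar x_1 x_2, \\
\bar x_1 f_1 &= b \N(x_1) + \mu \bar x_1 x_2, &\qquad x_2 \bar f_2 &= d \N(x_2) + \mu \bar x_1 x_2,
\end{aligned}
$$
and \eqref{nu} follows by subtraction. Conversely, assume \eqref{nu}.

Suppose that $x_2 \ne 0$. There is exactly one pair $(\gamma,\mu)$ for which the equations for $e_1$ and $f_1$ in \eqref{lines} hold. For this pair, \eqref{nu} gives
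$$
x_2 \bar e_2 = \bar x_1 e_1 - \alpha \N(x_1) + \delta \N(x_2) = x_2 (\gamma \bar x_1 + \delta \bar x_2),
$$
and likewise $x_2 \bar f_2 = x_2(\mu \bar x_1 + d \bar x_2)$. Dividing by $x_2$ and conjugating, we get the equations for $e_2$ and $f_2$.

Suppose that $x_2 = 0$, so that $x_1 \neq 0$. Then \eqref{nu} says that $e_1 = \alpha x_1$ and $f_1 = b x_1$, and the equations for $e_2$ and $f_2$ hold for exactly one pair $(\gamma, \mu)$.
\end{proof}

The involution $\tau$ sends the line \eqref{lines} to the line with $s, s'$ interchanged and the same $\gamma, \mu$. Therefore the classes $\cL(s,s)$, $s \in S$, consist of extended lines of $\Sigma$, as in \cite[Section 3]{CP}. For these classes \eqref{nu} reads $\nu(v) = (\N(x_1) - \N(x_2))\,s$, which determines $s$ unless $\N(x_1) = \N(x_2)$. We remove the exception by replacing $\cL(s,s)$ with a suitable class $\cL(s,s')$. The latter is the image of $\cL(s,s)$ under the elation
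$$
e_2 \mapsto e_2 + (\delta - \alpha) x_2, \qquad f_2 \mapsto f_2 + (\bar d - \bar b) x_2,
$$
so it consists of extended lines of another Baer subgeometry contained in $\cC$.

\begin{prop}\label{core}
The set $\cC \setminus \Pi$ can be partitioned into lines.
\end{prop}
\begin{proof}
Apply Lemma \ref{pencil}, $i)$, to $S$ over the field $\GF(q)$, and let $T$ be the resulting map. Let $v$ represent a point $P$ of $\cC \setminus \Pi$. Since $(\N(x_1), -\N(x_2))$ is a non--zero vector of $\GF(q)^2$ and $\nu(v) \in S$, there is exactly one $s \in S$ with
$$
\nu(v) = \N(x_1)\, s - \N(x_2)\, Ts .
$$
By Lemma \ref{class}, $P$ lies on exactly one line of $\bigcup_{s \in S} \cL(s, Ts)$.
\end{proof}

\subsection{Higher dimensions}

We now split a layer into copies of $\cC \setminus \Pi$.

\begin{prop}\label{layerH}
Let $\cH$ be a possibly degenerate Hermitian variety in a vector space $U$, with $\dim U \ne 7$. Let $\ell$ be a line of $\cH$ such that $\ell^\perp$ has codimension two in $U$, and assume that $\ell$ lies in a solid $\Pi_0$ contained in $\cH$. Then $\cH \setminus \ell^\perp$ can be partitioned into lines.
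\end{prop}
\begin{proof}
We have $\Pi_0 \subseteq \ell^\perp$ and $\dim (\ell^\perp/\Pi_0) = \dim U - 6 \ne 1$. Apply Lemma \ref{pencil}, $ii)$, in $U/\Pi_0$. We obtain a family of $6$--dimensional subspaces $\Gamma$, each with $\Gamma \cap \ell^\perp = \Pi_0$, such that the sets $\Gamma \setminus \Pi_0$ partition the points of $U$ not in $\ell^\perp$. By Proposition \ref{core}, it is enough to find coordinates in $\Gamma$ for which $\cH \cap \Gamma = \cC$ and $\Pi_0 = \Pi$.

Let $m$ be a complement of $\Pi_0$ in $\Gamma$. As $m \cap \ell^\perp = 0$, the form $h$ pairs $\ell$ and $m$ non--degenerately, so $\ell \oplus m$ is non--degenerate. Hence it has a hyperbolic basis $a_1, a_2, m_1, m_2$, where $\ell = \langle a_1, a_2 \rangle$, $h(m_i, m_j) = 0$, and $h(a_i,m_j)$ is $1$ for $i=j$ and $0$ otherwise. The subspace $R = \Pi_0 \cap \langle m_1, m_2 \rangle^\perp$ is a complement of $\ell$ in $\Pi_0$, and it is orthogonal to all of $\Gamma$. For $v = x_1 m_1 + x_2 m_2 + e_1 a_1 + e_2 a_2 + f$, with $f \in R$, we get
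$$
h(v,v) = (e_1 \bar x_1 + e_2 \bar x_2) - (\bar e_1 x_1 + \bar e_2 x_2).
$$
Thus $\cH \cap \Gamma$ is given by \eqref{eqC}, and $\Pi_0 = \ell \oplus R$ is given by $x_1 = x_2 = 0$.
\end{proof}

\begin{theorem}\label{thmH}
If $\cH(r,q^2)$ has even rank $n \ge 4$ and $r \ne 8$, then it has a line spread.
\end{theorem}
\begin{proof}
Take a chain as in Section \ref{partitions}, with $k = n$. The generator $E$ has a line spread, so we only need to partition the layers. Let $i \le n-2$ be even. By \eqref{chain}, the subspace of $U_i$ orthogonal to $\ell_i$ is $U_{i+2}$, which has codimension two. Since $n \ge 4$, the line $\ell_i$ lies in a solid of $E \subseteq U_i$. If $r = 2n-1$, then $\dim U_i$ is even. If $r = 2n$, then $n \ge 6$ and $\dim U_i \ge n+3 \ge 9$. In both cases $\dim U_i \ne 7$, and Proposition \ref{layerH} applies to $\cH(r,q^2) \cap U_i$ and $\ell_i$.
\end{proof}

\section{Line spreads of quadrics}\label{quadrics}

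For quadrics, the role of $\cC \setminus \Pi$ is played by $\cQ^+(3,q)$ with a line removed.

\begin{prop}\label{layerQ}
Let $\cQ$ be a possibly degenerate quadric in a vector space $U$ over $\GF(q)$, with $\dim U \ne 5$. Let $\ell$ be a line of $\cQ$ such that $\ell^\perp$ has codimension two in $U$. Then $\cQ \setminus \ell^\perp$ can be partitioned into lines.
\end{prop}
\begin{proof}
We have $\dim(\ell^\perp/\ell) = \dim U - 4 \ne 1$. Lemma \ref{pencil}, $ii)$, applied in $U/\ell$, gives a family of solids $\Gamma$, each with $\Gamma \cap \ell^\perp = \ell$, such that the sets $\Gamma \setminus \ell$ partition the points not in $\ell^\perp$. Each $\Gamma$ is non--degenerate and contains the line $\ell$ of $\cQ$, so $\cQ \cap \Gamma$ is a hyperbolic quadric $\cQ^+(3,q)$. The other $q$ lines of its regulus through $\ell$ partition $(\cQ \cap \Gamma) \setminus \ell$.
\end{proof}

This is enough in even rank. In odd rank we also need a line spread of $\cQ(6,q)$. Here, for a line $\ell$ of the quadric, $\cQ(6,q) \cap \ell^\perp$ is a union of $q+1$ planes through $\ell$, and cannot be partitioned into lines. We shall therefore discard some lines of a partition of $\cQ(6,q) \setminus \ell^\perp$, and cover their points again by lines that reach these planes. This is analogous to the replacement of reguli, which is the main tool in \cite{BCMP}.

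\subsection{A line spread of $\cQ(6,q)$}

Let $F = \GF(q^3)$, and let $\Tr$ and $\N$ now denote the trace and the norm from $F$ to $\GF(q)$. Put
$$
X = \{x \in F : \Tr(x) = 0\}, \qquad Y = F/\GF(q),
$$
where $Y$ is the quotient of vector spaces over $\GF(q)$. Elements of $F$ will also stand for their classes in $Y$. The subspace $X$ is invariant under $x \mapsto x^q$, and it is the orthogonal complement of $\GF(q)$ for the trace form. Hence $(x,y) \mapsto \Tr(x^{q^2} y)$ is a well--defined non--degenerate pairing of the $2$--dimensional spaces $X$ and $Y$. On $X \oplus F \oplus Y$ consider the quadratic form
$$
Q(x,w,y) = \Tr(x^{q^2} y) - \Tr(w^{q+q^2}).
$$
After extending scalars to $F$, the form $\Tr(w^{q+q^2})$ becomes $w_0 w_1 + w_1 w_2 + w_2 w_0$, which defines a non--degenerate conic in every characteristic. So $Q$ defines a parabolic quadric $\cQ = \cQ(6,q)$. The subspace $\ell = Y$ is a line of $\cQ$, and $\ell^\perp$ has equation $x = 0$.

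Fix a non--zero alternating form $[\ ,\ ]$ on $X$, and define a linear bijection $\eta : X \to Y$ by requiring $\Tr(x'^{\,q^2} \eta(x)) = [x,x']$ for all $x' \in X$. For $x \ne 0$, the vector $\eta(x)$ spans $\{y \in Y : \Tr(x^{q^2} y) = 0\}$. For $u \in F$ and $t \in \GF(q)$, let
$$
A(u,t) = \{ (x,\ xu,\ x^q u^{q+q^2} + t\, \eta(x)) : x \in X \}.
$$

\begin{lemma}\label{A}
The $q^4$ lines $A(u,t)$ partition $\cQ \setminus \ell^\perp$.
\end{lemma}
\begin{proof}
Let $(x,w,y)$ be a vector with $x \ne 0$. It can lie on $A(u,t)$ only for $u = w/x$. For this $u$ we have
$$
Q(x,w,y) = \Tr\big(x^{q^2}(y - x^q u^{q+q^2})\big).
$$
This vanishes if and only if $y - x^q u^{q+q^2} = t\,\eta(x)$ for some $t \in \GF(q)$, and then $t$ is unique.
\end{proof}

Let $X_0$ be a set of representatives of the $q+1$ points of $X$. For $x \in X_0$ and $z \in F$, put
$$
\phi(x,z) = \big(x,\ x^{1+q} z,\ \N(x)\, z^{q+q^2}\big), \qquad \psi(x,z) = \big(0,\ x^{1+q},\ -\N(x)\, z\big).
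$$
Note that $\psi(x,z)$ depends only on $x$ and on the class of $z$ in $Y$.

\begin{lemma}\label{B}
The following hold.
\begin{itemize}
\item[$i)$] The vectors $\phi(x,z)$, $x \in X_0$, $z \in F$, represent the points of the lines $A(u,0)$, $u \in F$, each point exactly once.
\item[$ii)$] The vectors $\psi(x,z)$, $x \in X_0$, $z \in Y$, represent the points of $(\cQ \cap \ell^\perp) \setminus \ell$, each point exactly once.
\item[$iii)$] $\phi(x,z+\lambda) = \phi(x,z) + \lambda\, \psi(x,z)$ for all $\lambda \in \GF(q)$.
\end{itemize}
\end{lemma}
\begin{proof}
{\em i)} For fixed $x$, the map $z \mapsto u = x^q z$ is a permutation of $F$. Moreover $xu = x^{1+q} z$ and $x^q u^{q+q^2} = \N(x) z^{q+q^2}$. So $\phi(x,z)$ is the vector of $A(u,0)$ with first component $x$.

{\em ii)} For $w \ne 0$ we have $Q(0,w,y) = -\N(w) \Tr(1/w)$. Hence the points in question are represented by the vectors $(0,w,y)$ with $1/w \in X$ and $y \in Y$ arbitrary. Since $1/x^{1+q} = x^{q^2}/\N(x)$, each such $w$ is a $\GF(q)$--multiple of $x^{1+q}$ for exactly one $x \in X_0$. Finally, $-\N(x) z$ runs over $Y$ as $z$ does.

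{\em iii)} The claim is clear in the first two components. In the third it follows from
$$
(z+\lambda)^{q+q^2} = z^{q+q^2} + \lambda\,(\Tr(z) - z) + \lambda^2 \equiv z^{q+q^2} - \lambda z \pmod{\GF(q)}. \qedhere
$$
\end{proof}

\begin{theorem}\label{six}
The quadric $\cQ(6,q)$ has a line spread.
\end{theorem}
\begin{proof}
Let $B(x,z) = \langle \phi(x,z), \psi(x,z) \rangle$. By Lemma \ref{B}, $iii)$, the points of this line are $\psi(x,z)$ and the $q$ points $\phi(x,z+\lambda)$, $\lambda \in \GF(q)$. In particular, the line depends only on $x$ and on the class of $z$ in $Y$. By Lemma \ref{B}, $i)$ and $ii)$, the $q^2(q+1)$ lines $B(x,z)$, $x \in X_0$, $z \in Y$, partition the union of $(\cQ \cap \ell^\perp) \setminus \ell$ and the lines $A(u,0)$. By Lemma \ref{A}, the remaining points of $\cQ$ are partitioned by $\ell$ and the $q^3(q-1)$ lines $A(u,t)$ with $t \ne 0$.
\end{proof}

\subsection{Higher dimensions}

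\begin{theorem}\label{thmQ}
The quadric $\cQ(2n,q)$ has a line spread for every $n \ge 3$. So does every hyperbolic or elliptic quadric of even rank.
\end{theorem}
\begin{proof}
We use a chain as in Section \ref{partitions}, and distinguish two cases.

\medskip
\fbox{$n$ even}
\medskip

\noindent
Take $k = n$, and let $i \le n-2$ be even. If the quadric is hyperbolic or elliptic, then $\dim U_i$ is even. If it is parabolic, then $n \ge 4$ and $\dim U_i \ge n+3 \ge 7$. By \eqref{chain} and Proposition \ref{layerQ}, every layer can be partitioned into lines. What remains is the generator $E$, which has a line spread.

\medskip
\fbox{$n$ odd}
\medskip

\noindent
Here the quadric is $\cQ(2n,q)$. Take $k = n-3$. For even $i \le k-2$ we have $\dim U_i \ge n+6$, so Proposition \ref{layerQ} again applies to every layer. What remains is $\cQ(2n,q) \cap E_k^\perp$, a cone with vertex $E_k$ and base $\cQ(6,q)$. Since $k$ is even, this cone can be partitioned into lines, by Theorem \ref{six} and Lemma \ref{cone}.
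\end{proof}

The hyperbolic and elliptic cases of Theorem \ref{thmQ} are classical \cite{Dye2}, and the parabolic case with $q$ even follows from \cite{BCMP}. Combining Lemma \ref{div}, Theorem \ref{thmH} and Theorem \ref{thmQ}, we reach our main result.

\begin{theorem}\label{main}
Let $\cP$ be a finite non--degenerate quadric or Hermitian variety of rank at least three, other than $\cH(8,q^2)$. The following are equivalent:
\begin{itemize}
\item[$i)$] $\cP$ has a line spread,
\item[$ii)$] the number of points on a line divides the number of points of $\cP$,
\item[$iii)$] $\cP$ is a parabolic quadric or has even rank.
\end{itemize}
\end{theorem}

\begin{remark}
The construction of \cite[Example 7]{DM} now applies to $\cQ(6,q)$ for every $q$. Fix a line spread, and call a plane of $\cQ(6,q)$ {\em selected} if it contains a line of the spread, which is then unique. Let $\pi$ be a plane of $\cQ(6,q)$. A spread line meeting $\pi$ in one point lies in exactly one plane of $\cQ(6,q)$ that meets $\pi$ in a line, while a spread line contained in $\pi$ lies in $q$ such planes. So, in the dual polar graph, $\pi$ has $q^2+q$ selected neighbours if it is selected, and $q^2+q+1$ otherwise. This is a perfect $2$--colouring with eigenvalue $-1$.
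\end{remark}

\begin{remark}\label{eight}
The variety $\cH(8,q^2)$ satisfies the divisibility condition, and we do not know whether it has a line spread. For $k=4$ it has two layers, with $\dim U_0 = 9$ and $\dim U_2 = 7$, and Proposition \ref{layerH} applies only to the first. Together with a line spread of $E$, this gives a set of disjoint lines covering all but $q^9(q^2+1)$ of the $(q^9+1)\theta_{3,q^2}$ points. The set $\cH(8,q^2) \cap U_2$ is a cone having a line as vertex and $\cH(4,q^2)$ as base. Hence, by Lemma \ref{cone}, a line spread of $\cH(4,q^2)$ would give one of $\cH(8,q^2)$.
\end{remark}

\end{document}
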